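\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\na{\nabla}
\def\lan{\langle}
\def\ran{\rangle}
\def\Si{\Sigma}

\begin{document}

\title[A short proof of the Liouville theorem for minimal graphs]
{A short proof of the Liouville theorem for minimal graphs over manifolds of nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding proved that an entire solution of the minimal hypersurface equation on a complete manifold of nonnegative Ricci curvature is constant if its negative part grows sublinearly. We give a short proof of this theorem and of the gradient estimate behind it, with explicit constants. The proof consists of three integrations by parts, and its only geometric inputs are the Jacobi equation and Bishop's volume bound. It uses no iteration and no Sobolev, Poincar\'e or Harnack inequality.
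\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Si$ is a connected, complete, non-compact Riemannian manifold of dimension $n$, with gradient $D$ and divergence $\mathrm{div}_\Si$. A \emph{minimal graphic function} on $\Si$ is a smooth solution $u:\Si\to\R$ of
\begin{equation}\label{MSE}
\mathrm{div}_\Si\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=0 .
\end{equation}
Its graph $M$ is a minimal hypersurface of $\Si\times\R$. We fix $p\in\Si$, write $\rho=d(\cdot,p)$, and measure the growth of the negative part of $u$ by
\begin{equation}\label{beta}
\beta=\limsup_{x\to\infty}\frac{\max\{-u(x),0\}}{\rho(x)}\in[0,\infty].
\end{equation}

For $\Si=\R^n$, the interior gradient estimate of Bombieri-De Giorgi-Miranda \cite{BGM} implies that $u$ is constant whenever $\beta=0$. Affine functions show that no positive value of $\beta$ can be allowed.

On manifolds, Rosenberg-Schulze-Spruck \cite{RSS} showed that positive solutions are constant if the Ricci curvature is nonnegative and the sectional curvature is bounded below. The second assumption was removed by Ding \cite{D0} and, independently, by Colombo-Magliaro-Mari-Rigoli \cite{CMMR}. The case $\beta=0$ was first treated under further hypotheses on curvature or volume growth, see \cite{DJX,D2,CGMR}. With nonnegative Ricci curvature alone, Colombo-Mari-Rigoli \cite{CMR} reached solutions whose negative part is $O(\rho/\log\rho)$. Ding \cite{D1} then obtained the sharp statement.

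\begin{theorem}[Ding]\label{Liouville}
Let $\Si$ have nonnegative Ricci curvature, and let $u$ be a minimal graphic function on $\Si$ with $\beta=0$. Then $u$ is constant.
\end{theorem}

In \cite{D1} this is deduced from a bound $\sup_\Si|Du|\le c\beta$, valid for $\beta\le\beta_*$, where $c$ and $\beta_*$ are positive dimensional constants. We prove that bound in the following explicit form.

\begin{theorem}\label{Gradient}
Let $\Si$ have nonnegative Ricci curvature. Every minimal graphic function $u$ on $\Si$ satisfies
\begin{equation}\label{GE}
\frac{|Du|}{\sqrt{1+|Du|^2}}\le\sqrt{n+1}\,\beta\qquad\text{on }\Si.
\end{equation}
In particular, if $\liminf_{x\to\infty}u(x)/\rho(x)\ge-\frac1{2\sqrt{n+1}}$, then $\sup_\Si|Du|\le2\sqrt{n+1}\,\beta$.
\end{theorem}

Put $v=\sqrt{1+|Du|^2}$. The proof in \cite{D1} has four stages. The Harnack inequality of \cite{D0} turns the one-sided bound on $u$ into a two-sided one. An iteration on the integrals of $v(\log v)^l$ controls a high power of $v$ in the mean. A modified De Giorgi-Nash-Moser iteration then bounds $v$ pointwise. Finally, mean value inequalities on $M$ improve this bound to $|Du|\le c\beta$.

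We replace all four stages by one inequality. For $b>\beta$ and $0<a<1$, consider
$$f=\max\{a-v^{-1},0\},\qquad w=u+b\rho+\text{const}.$$
The function $f$ is subharmonic on $M$, and it is bounded however large $v$ may be. The function $w$ is positive and proper because of the lower bound on $u$ alone. Lemma \ref{Key} says that $|\na u|^2$, computed on $M$, has average at most $(n+1)b^2$ against the finite weight $f^{2n+2}w^{-n-2}$. For the right choice of $a$, however, $|\na u|^2>(n+1)b^2$ wherever $f>0$. So $f$ vanishes identically, and this is already the pointwise estimate.

The closest earlier argument is that of Colombo-Mari-Rigoli \cite{CMR}, from which we take the idea of bounding the gradient by showing, through integral estimates, that a superlevel set is empty. They work with the Korevaar-type function $ve^{-Cu}$ (see \cite{K}), where $C$ depends on the radius of the ball, and they lose a logarithm. Our function $f$ involves no scale. Testing with powers of a subharmonic function is a classical device, see Yau \cite{Y}. Weights that combine the solution with the distance function appear in \cite{K} and in the work of Pigola-Rigoli-Setti \cite{PRS} on maximum principles under volume growth conditions.

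\section{Preliminary}

From now on $\Si$ has nonnegative Ricci curvature. Let $B_r(p)$ be the geodesic ball of radius $r$ about $p$, and let $\mathcal H^n$ be the $n$-dimensional Hausdorff measure. Bishop's inequality reads
\begin{equation}\label{Bishop}
\mathcal H^n(B_r(p))\le\omega_nr^n\qquad\text{for all }r>0,
\end{equation}
where $\omega_n$ is the volume of the Euclidean unit ball.

We identify functions on $\Si$ with functions on $M$ through the map $x\mapsto(x,u(x))$, and write $\na$ and $\Delta$ for the gradient and the Laplacian of $M$. The volume element of $M$ is $v$ times that of $\Si$. For a locally Lipschitz function $\phi$ we have $|\na\phi|^2=|D\phi|^2-v^{-2}\lan Du,D\phi\ran^2$ almost everywhere. In particular,
\begin{equation}\label{grad}
|\na\rho|\le1,\qquad|\na u|^2=\frac{|Du|^2}{v^2}=1-v^{-2}.
\end{equation}
Equation \eqref{MSE} says that $u$ is harmonic on $M$. Since $v^{-1}$ is the normal component of the vertical Killing field of $\Si\times\R$, it solves the Jacobi equation (see for instance \cite[Section 2]{CMMR}). Thus, with $A$ the second fundamental form of $M$,
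\begin{equation}\label{Jacobi}
\Delta u=0,\qquad\Delta v^{-1}=-\left(|A|^2+v^{-2}\mathrm{Ric}(Du,Du)\right)v^{-1}\le0.
\end{equation}

\medskip\noindent
\textbf{Convention.} Integrals over $\Si$ and over $M$ are taken with respect to their own volume elements. Pointwise statements about gradients of Lipschitz functions hold almost everywhere.

\section{An integral estimate for a power of the truncated Jacobi field}

Assume $\beta<\infty$, fix $b>\beta$, and put $\epsilon=(b-\beta)/2$. By \eqref{beta}, $u\ge-(b-\epsilon)\rho$ outside a compact set. So there is a constant $C_0$ such that
\begin{equation}\label{w}
w:=u+b\rho+C_0\ge1+\epsilon\rho\qquad\text{on }\Si.
\end{equation}
The function $w$ is locally Lipschitz, and $\{w\le R\}$ is a compact subset of $B_{R/\epsilon}(p)$ for every $R>0$. By \eqref{grad},
\begin{equation}\label{gradw}
|\na u|\le1,\qquad|\na w-\na u|\le b.
\end{equation}

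The first lemma is a variant of the classical area bound for minimal graphs (compare \cite{T} and \cite[Section 2]{CMR}).

\begin{lemma}\label{Area}
We have $\int_Mw^{-n-2}<\infty$.
\end{lemma}

\begin{proof}
Test \eqref{MSE} with the compactly supported Lipschitz function $\max\{R-w,0\}$. Since $|Du|^2/v\ge v-1$ and $|Du|\le v$, we get
$$0=\int_{\Si\cap\{w<R\}}\frac{\lan Du,Du+bD\rho\ran}{v}\ge\int_{\Si\cap\{w<R\}}(v-1-b).$$
With \eqref{Bishop}, this gives
$$\mathcal H^n(M\cap\{w<R\})=\int_{\Si\cap\{w<R\}}v\le(1+b)\,\omega_n\epsilon^{-n}R^n.$$
Hence the set $\{2^j\le w<2^{j+1}\}$ contributes at most $(1+b)\omega_n(2/\epsilon)^n4^{-j}$ to the integral. These sets, for $j\ge0$, cover $M$.
\end{proof}

\begin{lemma}\label{Key}
Let $0<a<1$, $f=\max\{a-v^{-1},0\}$ and $k=2n+2$. Then
\begin{equation}\label{key}
\int_Mf^kw^{-n-2}\left(|\na u|^2-(n+1)b^2\right)\le0.
\end{equation}
\end{lemma}

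\begin{proof}
Fix a smooth function $\eta$ on $[0,\infty)$ with $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For $R>1$ and $t>0$ set
$$\zeta(t)=t^{-n/2}\eta(t/R),\qquad\psi(t)=\zeta(t)^2.$$
Inside integrals, $\zeta$, $\psi$ and their derivatives are evaluated at $w$. The functions $f^{k-1}\psi(w)\ge0$ and $f^k\psi'(w)$ are Lipschitz with compact support.

On $\{f>0\}$ we have $\na f=-\na v^{-1}$, while $\na(f^{k-1}\psi)=0$ on $\{f=0\}$. So the two relations in \eqref{Jacobi} give
\begin{align*}
0&\ge\int_M\lan\na f,\na(f^{k-1}\psi)\ran=(k-1)\int_Mf^{k-2}\psi|\na f|^2+\int_Mf^{k-1}\psi'\lan\na f,\na w\ran,\\
0&=\frac1k\int_M\lan\na u,\na(f^k\psi')\ran=\frac1k\int_Mf^k\psi''\lan\na u,\na w\ran+\int_Mf^{k-1}\psi'\lan\na f,\na u\ran.
\end{align*}
We add these two lines. As $\psi=\zeta^2$, completing the square shows that the terms containing $\na f$ satisfy
$$(k-1)f^{k-2}\zeta^2|\na f|^2+2f^{k-1}\zeta\zeta'\lan\na f,\na u+\na w\ran\ge-\frac{f^k(\zeta')^2}{k-1}|\na u+\na w|^2.$$
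Therefore
\begin{equation}\label{cutoff}
\frac1k\int_Mf^k\psi''\lan\na u,\na w\ran\le\frac1{k-1}\int_Mf^k(\zeta')^2|\na u+\na w|^2.
\end{equation}

For $t<R$ we have $\psi''(t)=n(n+1)t^{-n-2}$ and $\zeta'(t)^2=\frac{n^2}4t^{-n-2}$. For all $t>0$ we have $|\psi''(t)|+\zeta'(t)^2\le Ct^{-n-2}$, with $C$ independent of $R$. Moreover $0\le f\le1$, and $|\na u|$, $|\na w|$ are bounded by \eqref{gradw}. By Lemma \ref{Area} and dominated convergence, we may let $R\to\infty$ in \eqref{cutoff}. Since $k=2n+2$, the result is
\begin{equation}\label{limit}
\frac n2\int_Mf^kw^{-n-2}\lan\na u,\na w\ran\le\frac{n^2}{4(2n+1)}\int_Mf^kw^{-n-2}|\na u+\na w|^2.
\end{equation}
Multiply \eqref{limit} by $4(2n+1)/n$. Then \eqref{key} follows, because by \eqref{gradw}
\begin{align*}
(4n+2)\lan\na u,\na w\ran-n|\na u+\na w|^2&=|\na u|^2+|\na w|^2-(n+1)|\na w-\na u|^2\\
&\ge|\na u|^2-(n+1)b^2.\qedhere
\end{align*}
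\end{proof}

\begin{remark}
A high power of $f$ is essential to this computation. For a general exponent $k>2$, write $|\na u+\na w|^2=4\lan\na u,\na w\ran+|\na w-\na u|^2$ in the limit of \eqref{cutoff}. The term $\lan\na u,\na w\ran$ is then left with the coefficient
$$\frac{n(n+1)}k-\frac{n^2}{k-1}=\frac{n(k-n-1)}{k(k-1)},$$
which is positive only for $k>n+1$. Because $f$ is bounded, raising $k$ costs nothing in integrability. For powers of $v$, that integrability has to be proved, which is the purpose of the first iteration in \cite{D1}.
\end{remark}

\section{Gradient estimate and Liouville theorem}

\begin{proof}[Proof of Theorem \ref{Gradient}]
The left side of \eqref{GE} equals $|\na u|$, which is less than $1$. So we may assume $\sqrt{n+1}\,\beta<1$. Take $b$ with $\beta<b<1/\sqrt{n+1}$, and apply Lemma \ref{Key} with $a=\sqrt{1-(n+1)b^2}$. By \eqref{grad} we have $|\na u|^2-(n+1)b^2=a^2-v^{-2}$, so
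$$\int_Mf^kw^{-n-2}\left(a^2-v^{-2}\right)\le0.$$
The integrand is continuous, it vanishes where $v^{-1}\ge a$, and it is positive where $v^{-1}<a$. Hence $v^{-1}\ge a$ everywhere, that is, $|\na u|^2\le(n+1)b^2$. Letting $b\downarrow\beta$ proves \eqref{GE}.

The hypothesis of the last assertion means $\sqrt{n+1}\,\beta\le\frac12$. Then \eqref{GE} gives $1-v^{-2}\le\frac14$, so $v\le2$ and $|Du|=v|\na u|\le2\sqrt{n+1}\,\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
If $\beta=0$, then $Du\equiv0$ by \eqref{GE}.
\end{proof}

\begin{remark}
Curvature entered only through \eqref{Bishop} and the sign in \eqref{Jacobi}. The same proof therefore applies on any connected complete manifold, provided that $\mathrm{Ric}(Du,Du)\ge0$ and $\mathcal H^n(B_r(p))\le Cr^m$ for some $C,m>0$ and all $r\ge1$. One replaces $n$ by $m$ in all exponents and constants. On the other hand, \eqref{GE} says nothing when $\beta\ge1/\sqrt{n+1}$. We do not address the question, raised in \cite{CMR}, of whether $|Du|$ is bounded for every finite $\beta$.
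\end{remark}

\end{document}
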